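\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}

\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\N{{\mathbb N}}
\newcommand\T{{\mathbb T}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\vol{\operatorname{vol}}
\newcommand\area{\operatorname{area}}
\newcommand\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Stably ergodic perturbations of flat geodesic flows]
{Stably ergodic perturbations of flat geodesic flows and polygonal billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

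\begin{document}

\begin{abstract}
We prove that the geodesic flow of every translation surface of higher genus is a $C^\infty$ limit of Hamiltonian flows which are uniformly hyperbolic and stably ergodic on the whole energy level. The perturbations vanish near the cone points. The same holds for every flat cone surface which is not a quotient of a flat torus, and for the billiard in every polygon except the integrable ones. The perturbed flows have no invariant surface. We also construct non-trivial perturbations of pseudo-integrable systems which remain foliated by invariant surfaces. These results answer two questions of G.~Forni \cite{F25}.
\end{abstract}

\maketitle

\section{Introduction}

The geodesic flow of a flat torus is stably non-ergodic. So is the billiard in each of the \emph{integrable} polygons, namely the rectangles and the triangles with angles $(\frac\pi3,\frac\pi3,\frac\pi3)$, $(\frac\pi2,\frac\pi4,\frac\pi4)$ and $(\frac\pi2,\frac\pi3,\frac\pi6)$. Indeed, by KAM theory most invariant tori of these systems survive a small smooth perturbation, and they cut the energy level into invariant pieces.

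\smallskip
In this paper we prove that all other polygons, and all flat surfaces which are not quotients of flat tori, are smooth limits of stably ergodic, uniformly hyperbolic systems with the same singularities.

\smallskip
The case of main interest is that of \emph{pseudo-integrable} systems \cite{RB}: translation surfaces of higher genus and non-integrable rational polygons. Their energy levels are foliated by invariant surfaces of genus at least two. G.~Forni \cite{F25} proved that almost every one of these surfaces persists on a finite codimension submanifold of Hamiltonians which are flat near the cone points. His proof combines his work on the cohomological equation \cite{F97} with the para-differential method of T.~Alazard and C.~Shao \cite{AlSh}.

He left two problems open. The first is whether an arbitrarily small perturbation can destroy \emph{all} invariant surfaces homologous to the original ones, or at least all invariant graphs. The second is whether a non-trivial perturbation can keep a positive measure set of such surfaces, or at least infinitely many. The linear obstructions of \cite{F97} concern one typical direction at a time and do not decide either problem.

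\smallskip
Ergodic systems near a rational polygon are known to exist if the singularities are allowed to change. S.~Kerckhoff, H.~Masur and J.~Smillie \cite{KMS} found a dense $G_\delta$ set of ergodic polygons, and the recent preprints \cite{O1}, \cite{O2} prove ergodicity and weak mixing for every triangle with an irrational angle. These flows have zero entropy, and their ergodicity is not stable. One can also bend the sides inwards to get a dispersing billiard \cite{Si}, but this decreases the angles. If the angles are kept, the total curvature vanishes, and an argument of E.~Hopf \cite{Ho} obstructs hyperbolicity for Riemannian perturbations (see Remark~\ref{rem:Hopf}).

For smooth Hamiltonian perturbations of integrable systems, positive entropy was obtained by D.~Burago, D.~Chen and S.~Ivanov \cite{BCI}, using work of P.~Berger and D.~Turaev \cite{BT}. In the non-degenerate case KAM theory confines this entropy to a set of small measure.

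\medskip
Let $S$ be a closed connected oriented surface with a flat metric with cone points in a finite non-empty set $\Sigma$. Points of angle $2\pi$ are allowed in $\Sigma$. Let $H_0(x,\xi)=|\xi|^2/2$. We denote by $\mathcal H(S)$ the space of Hamiltonians on $T^*(S\setminus\Sigma)$ which are positively homogeneous of degree two, smooth and positive off the zero section, and \emph{equal to $H_0$ over a neighborhood of $\Sigma$}. The $C^r$ norms are taken on the unit circle bundle, in Euclidean charts. Elements of $\mathcal H(S)$ close to $H_0$ generate geodesic flows of Finsler metrics.

We always consider the flow on the energy level $\{H=1/2\}$, with the Liouville measure. An \emph{invariant surface} is a non-empty closed subset of the energy level which is a topological surface without boundary and a union of orbits. A \emph{reflection} is an orientation reversing isometric involution of $S$ which preserves $\Sigma$.

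Our main result is the following.

\begin{theorem}\label{thm:main}
Assume that some cone angle of $S$ is not of the form $2\pi/n$ with $n\in\N$. There exist a $C^2$-open set $\mathcal U\subset\mathcal H(S)$ and a smooth family $(H_\eps)_{|\eps|<\eps_0}$ in $\mathcal H(S)$ through $H_0$, with $H_\eps\in\mathcal U$ for all $\eps\neq0$, such that for every $H\in\mathcal U$:
\begin{enumerate}
\item the flow of $H$ is uniformly hyperbolic on the set of all orbits which do not hit $\Sigma$;
\item the flow, and its lift to any connected finite cover of the energy level, has the Kolmogorov property; in particular it is ergodic and mixing and has positive entropy;
\item neither the flow nor any of these lifts has an invariant surface.
\end{enumerate}
The $H_\eps$ are equal to $H_0$ over a fixed neighborhood of $\Sigma$. They can be chosen invariant under a given reflection. If $S$ is a translation surface, they can be chosen reversible.
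\end{theorem}

The hypothesis holds for every translation surface of genus at least two. It cannot be weakened: if it fails, then $S$ is a finite quotient of a flat torus, and KAM theory shows that no $H$ near $H_0$ in the $C^\infty$ topology is ergodic.

By a Hamiltonian on a polygon $P$ we mean an element of $\mathcal H(S)$, where $S$ is the double of $P$, which is invariant under the reflection exchanging the two copies. It is flat near the corners, and it defines a billiard in $P$ with the usual law of reflection.

\begin{corollary}\label{cor:billiard}
For any polygon $P$, rational or not, the following are equivalent:
\begin{enumerate}
\item $P$ is not integrable;
\item $H_0$ is a $C^\infty$ limit of Hamiltonians on $P$ with ergodic billiard flow;
\item $H_0$ is in the $C^\infty$ closure of a $C^2$-open set of Hamiltonians on $P$ whose billiard flows are uniformly hyperbolic and Kolmogorov.
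\end{enumerate}
If $P$ is rational and not integrable, the open set in {\rm(3)} can be chosen so that the unfolded flows have no invariant surface.
\end{corollary}

This answers the first question of \cite{F25}, for an open set of perturbations and for surfaces in every homology class. The answer to the second question is also positive.

\begin{theorem}\label{thm:integrable}
Let $M$ be a translation surface of genus at least two, and let $S=M$; or let $M$ be the unfolding, and $S$ the double, of a non-integrable rational polygon $P$. There is a smooth family $(H^*_\eps)$ of Hamiltonians through $H_0$, on $S$ or on $P$ respectively, such that the energy level over $M$ is foliated by smooth invariant graphs, each carrying a translation flow. For $\eps\ne0$ the flow over $M$ is not topologically orbit equivalent to the geodesic flow of any translation surface.
\end{theorem}

To prove Theorem~\ref{thm:main} we deform the horizontal foliation of the unit tangent bundle into a contact structure. We deform the Liouville form at the same time, so that its Reeb field stays tangent to the deformed planes. If the two contact structures have opposite signs, the flow has a strictly invariant cone field. This is the cone criterion of M.~Wojtkowski \cite{W}, in the bi-contact form which goes back to Y.~Mitsumatsu \cite{Mi} and Y.~Eliashberg and W.~Thurston \cite{ET}; see also \cite{Hz}.

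The new point is that the opposite sign can be achieved. The sign is decided at second order by an intersection number. On a torus the constraints force it to be wrong. On every other surface it can be corrected by means of a square integrable meromorphic function of the kind which gives rise to the obstructions in \cite{F97}.

Ergodicity is proved by Hopf's method. The singularities are usually handled by a local ergodic theorem \cite{SC}, \cite{LW}. We give instead a direct argument: invariant sets have finite perimeter, and hyperbolicity then forces the perimeter to vanish.

\section{Horizontal forms on flat surfaces}

In this section we fix notation (compare \cite{FM}) and construct the first order deformation. We assume the hypothesis of Theorem~\ref{thm:main}. We denote by $g$ the genus of $S$ and by $2\pi\alpha_p$ the angle at $p\in\Sigma$, so that $\sum_p(\alpha_p-1)=2g-2$.

Let $N$ be the unit tangent bundle of $S\setminus\Sigma$. It has local coordinates $(z,\theta)$, where $z$ is a Euclidean complex coordinate and $\theta$ is the argument of the vector. The changes of coordinates have the form $(z,\theta)\mapsto(e^{i\beta}z+b,\theta+\beta)$. Hence $d\theta$, $\partial_\theta$, the area form $dA$ and the flat metric $|dz|^2+d\theta^2$ are globally defined on $N$. So are the real forms $\lambda_0$, $m_0$ given by
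$$
\lambda_0+im_0=e^{-i\theta}dz\,.
$$
For $x\in N$ let $\delta(x)$ be the distance from its base point to $\Sigma$. There is $\eta>0$ such that the ball of radius $\eta\delta(x)$ around $x$ is Euclidean. We fix a smooth function $\chi$ of $\delta$, equal to $1$ near $\Sigma$ and supported over small disjoint discs around the cone points.

A form $\beta$ on $N$ is \emph{horizontal} if $\imath_{\partial_\theta}\beta=0$. In this case
$$
d\beta=d_h\beta+d\theta\wedge\beta'\,,
$$
where $d_h$ is the differential in the variable $z$ and the prime is the derivative in $\theta$. The forms $\lambda_0$ and $m_0$ are $d_h$-closed, and
$$
\lambda_0'=m_0\,,\qquad m_0'=-\lambda_0\,,\qquad \lambda_0\wedge m_0=dA\,.
$$
A horizontal form has \emph{weight} $j\in\Z$ if $\beta'=ij\beta$, and \emph{finite type} if it is a finite sum of such forms. Forms of weight $0$ are forms on $S\setminus\Sigma$.

The \emph{leaves} are those of the foliation $\ker d\theta$. Let $\Pi$ be the orthogonal projection of $L^2(N)$ onto the functions constant along leaves, and set $\Pi(f\,dA)=\Pi f$. The projection preserves weights and commutes with multiplication by bounded functions constant along leaves. The circles around $\Sigma$ have length $O(\delta)$, so Stokes' theorem gives
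\begin{equation}\label{eq:Stokes}
\Pi(d_h\beta)=0
\end{equation}
for every bounded $1$-form $\beta$ of finite type with $d_h\beta\in L^2$.

A reflection $R$ acts on $N$, in suitable charts, by $(z,\theta)\mapsto(\bar z,-\theta)$. If a reflection is given, we call $\beta$ \emph{even} if $R^*\beta=\beta$ and \emph{odd} if $R^*\beta=-\beta$. Thus $\lambda_0$ is even, while $m_0$ and $dA$ are odd. The operator $d_h$ preserves parity and the prime reverses it.

\begin{lemma}\label{lem:exact}
Let $\Theta$ be a real, compactly supported, horizontal $2$-form of finite type with $\Pi\Theta=0$. Then $\Theta=d_h\beta$ for a real, compactly supported, horizontal $1$-form $\beta$ with the same weights. If $\Theta$ is even or odd, $\beta$ can be chosen with the same parity.
\end{lemma}

\begin{proof}
Forms of weight $j$ are forms on $S\setminus\Sigma$ with values in a flat unitary line bundle $L_j$, and $d_h$ is the covariant differential. By Poincar\'e duality, $H^2_c(S\setminus\Sigma;L_j)$ is dual to the space of parallel sections of $L_{-j}$. These are the functions of weight $-j$ constant along leaves. Hence each component of $\Theta$ has a compactly supported primitive. We add the primitives, take the real part, and take the even or odd part.
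\end{proof}

\begin{lemma}\label{lem:F}
There exist $k\geq2$ and a non-zero function $F\in L^2(N)$ of weight $k+1$, holomorphic along leaves, with $\Pi F=0$. Given a reflection $R$, we can require $F\circ R=-\bar F$. If $S$ is a translation surface, we can take $k=2$.
\end{lemma}

\begin{proof}
It is enough to find $F$ which is not constant along leaves, since we can subtract $\Pi F$. The map $F\mapsto\overline{F\circ R}$ is then an antilinear involution of a non-zero complex vector space, so it sends some non-zero vector to its opposite.

Suppose first that the holonomy of $S$ has finite order $n$. Let $(M,\omega)\to S$ be the associated cyclic branched cover, which is a translation surface. Each cone angle of $M$ is a multiple of the corresponding angle of $S$. By our hypothesis one of them exceeds $2\pi$, so $M$ has genus at least two. Thus there is a holomorphic $1$-form $f\omega$ on $M$, with $f$ non-constant, which is an eigenvector for the deck group. For all $k$ in a suitable residue class modulo $n$, the function $F=e^{i(k+1)\theta}f$ descends to $N$. It is square integrable because $f\omega$ is.

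Suppose now that the holonomy is infinite. Then no non-zero function of weight $k+1\ne0$ is constant along leaves. The functions $F=e^{i(k+1)\theta}f(z)$ holomorphic along leaves correspond to holomorphic differentials $f(z)\,dz^{k+1}$ on $S\setminus\Sigma$. Near $p\in\Sigma$ there is a conformal coordinate $\zeta$ with $dz=\zeta^{\alpha_p-1}d\zeta$. If the differential has order $n_p$ at $p$, then $f\,dz$ is a unit times $\zeta^{n_p-k(\alpha_p-1)}d\zeta$. Hence $F$ is square integrable near $p$ exactly when $n_p\geq\lfloor k(\alpha_p-1)\rfloor$. These differentials are the sections of a line bundle of degree
$$
(k+1)(2g-2)-\sum_p\lfloor k(\alpha_p-1)\rfloor=2g-2+s_k\,,\qquad s_k:=\sum_p\{k\alpha_p\}\in\Z\,.
$$
By the Riemann--Roch theorem they form a space of dimension at least $g-1+s_k$. This settles the case $g\geq2$.

Let $l$ be the number of $p$ with $\alpha_p\notin\Z$. If $g=1$ then $l\geq1$, since otherwise all $\alpha_p=1$. If $g=0$ then $l\geq3$, since $\sum(1-\alpha_p)=2$. We have $s_1+s_{-1}=l$, so one of the integers $s_{\pm1}$ is at least $2-g$. Finally, for each sign there are arbitrarily large $k$ such that $(k\alpha_p)_p$ is as close as we like to $(\pm\alpha_p)_p$ modulo $1$. For such $k$ we have $s_k=s_{\pm1}$.
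\end{proof}

\begin{lemma}\label{lem:v}
There is a real, compactly supported, horizontal $1$-form $v$, with weights $\pm k$, such that $v\wedge v'$ has weight $0$ and
$$
d_hv=0\,,\qquad \Pi(v\wedge m_0)=0\,,\qquad \int_S v\wedge v'<0\,.
$$
Given a reflection, $v$ can be chosen odd.
\end{lemma}

\begin{proof}
The form $\Omega=F\cdot(\lambda_0+im_0)=e^{ik\theta}f(z)\,dz$ is $d_h$-closed and has weight $k$. Since $F\in L^2$, near each cone point we have $f\,dz=\zeta^{b-1}\psi(\zeta)\,d\zeta$ with $b>0$ and $\psi$ holomorphic. So near $\Sigma$ there is a unique function $h$ which tends to $0$ at $\Sigma$ and satisfies $d_hh=\Omega$. It has weight $k$ and is $O(|\zeta|^b)$. Set
$$
\Omega_0=\Omega-d_h(\chi h)\,,\qquad v=\re\Omega_0\,.
$$
Then $v$ is $d_h$-closed and compactly supported. Since $\Omega_0\wedge m_0=F\,dA-d_h(\chi h\,m_0)$, formula \eqref{eq:Stokes} gives $\Pi(v\wedge m_0)=0$.

We have $v'=-k\im\Omega_0$, so $v\wedge v'=-\frac{ik}2\,\Omega_0\wedge\bar\Omega_0$ has weight $0$. By Stokes' theorem, with boundary terms $O(|\zeta|^{2b})$,
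$$
\int_Sv\wedge v'=-\frac{ik}2\int_S\Omega\wedge\bar\Omega=-k\int_S|F|^2\,dA<0\,.
$$
If $F\circ R=-\bar F$, then $R^*\Omega_0=-\bar\Omega_0$ and $v$ is odd.
\end{proof}

\section{Geodesic flows and hyperbolic pairs}

A real horizontal $1$-form $\lambda$ is the same thing as a map $N\to T^*(S\setminus\Sigma)$ over $S\setminus\Sigma$, and this map pulls the Liouville form back to $\lambda$. The form $\lambda_0$ parametrizes $\{H_0=1/2\}$.

Suppose that $\lambda$ is $C^2$-close to $\lambda_0$ and equal to $\lambda_0$ outside a compact set. Then each curve $\theta\mapsto\lambda$ is strictly convex and surrounds the origin. Hence $\lambda$ parametrizes the level $\{H=1/2\}$ of a unique $H\in\mathcal H(S)$. By homogeneity, the flow of $H$ is the Reeb flow of $\lambda$, and the Liouville measure is $|\lambda\wedge d\lambda|$.

\begin{definition}
A \emph{hyperbolic pair} is a pair $(\lambda,\sigma)$ of real horizontal $1$-forms with bounded derivatives of all orders, such that $\lambda=\lambda_0$ outside a compact set,
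\begin{equation}\label{eq:horizontal}
d_h\lambda=\sigma\wedge\lambda'\,,
\end{equation}
and each of the three forms
$$
\lambda\wedge\lambda'\,,\qquad\lambda'\wedge\lambda''\,,\qquad d_h\sigma-\sigma\wedge\sigma'
$$
is bounded below by a positive constant times $dA$.
\end{definition}

\begin{lemma}\label{lem:open}
Let $(\lambda,\sigma)$ be a hyperbolic pair and let $\tilde\lambda$ be a smooth real horizontal form, equal to $\lambda_0$ outside a compact set. If $\tilde\lambda$ is sufficiently $C^2$-close to $\lambda$, then it belongs to a hyperbolic pair.
\end{lemma}

\begin{proof}
The function $e=(d_h\tilde\lambda-\sigma\wedge\tilde\lambda')/(\tilde\lambda\wedge\tilde\lambda')$ is compactly supported and $C^1$-small. The pair $(\tilde\lambda,\sigma+e\tilde\lambda)$ satisfies \eqref{eq:horizontal}, and its three forms are uniformly close to those of $(\lambda,\sigma)$.
\end{proof}

For the rest of this section we fix a hyperbolic pair. The letters $c$ and $C$ denote positive constants depending only on the pair. Set
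$$
m=\lambda'\,,\qquad\nu=d\theta+\sigma\,.
$$
Then \eqref{eq:horizontal} says that $d\lambda=\nu\wedge m$. The coframe $(\lambda,m,\nu)$ and its dual frame have bounded derivatives. The Reeb field $X$ is given by $\lambda(X)=1$ and $m(X)=\nu(X)=0$. We denote its flow by $\phi_t$, and we write $w(t)=D\phi_t\,w$ for a tangent vector $w$. On $\ker\lambda$ we use the norm $|w|^2=m(w)^2+\nu(w)^2$, which is equivalent to the flat one, and the quadratic form
$$
Q(w)=m(w)\,\nu(w)\,.
$$

\begin{lemma}\label{lem:linear}
For $w\in\ker\lambda_x$, the components $\big(m(w(t)),\nu(w(t))\big)$ solve the linear system with matrix $\mathcal A(\phi_tx)$. Here $\mathcal A=(a_{ij})$ has bounded derivatives and trace zero, and
$$
a_{12}=\frac{\lambda'\wedge\lambda''}{\lambda\wedge\lambda'}\,,\qquad
a_{21}=\frac{d_h\sigma-\sigma\wedge\sigma'}{\lambda\wedge\lambda'}\,.
$$
\end{lemma}

\begin{proof}
The forms $\mathcal L_Xm=\imath_Xdm$ and $\mathcal L_X\nu=\imath_Xd\nu$ vanish on $X$. We can therefore write
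$$
\imath_Xdm=a_{11}m+a_{12}\nu\,,\qquad\imath_Xd\nu=a_{21}m+a_{22}\nu\,.
$$
The trace vanishes because $\nu\wedge m=d\lambda$ is invariant. Evaluating the first identity on $\partial_\theta$ gives $a_{12}=-\lambda''(X)$. This is the stated ratio, since $\lambda(X)=1$ and $\lambda'(X)=0$. The second identity gives $\nu\wedge d\nu=a_{21}\,d\theta\wedge\lambda\wedge m$. On the other hand,
$$
\nu\wedge d\nu=(d\theta+\sigma)\wedge(d_h\sigma+d\theta\wedge\sigma')=d\theta\wedge(d_h\sigma-\sigma\wedge\sigma')\,.\qedhere
$$
\end{proof}

Let $2\gamma>0$ be a common lower bound for $a_{12}$ and $a_{21}$. Since the trace is zero,
\begin{equation}\label{eq:monotone}
\frac d{dt}Q(w(t))=a_{12}\,\nu(w(t))^2+a_{21}\,m(w(t))^2\geq2\gamma|w(t)|^2\geq4\gamma\,|Q(w(t))|\,.
\end{equation}

\begin{lemma}\label{lem:cones}
The following hold for vectors $w\in\ker\lambda$, whenever the flow is defined.
\begin{enumerate}
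\item If $Q(w)\geq0$ and $t\geq0$, or if $Q(w)\leq0$ and $t\leq0$, then $|w(t)|\geq c\,e^{2\gamma|t|}|w|$.
\item If the forward orbit of $x$ is complete, the vectors with bounded forward orbit form a line $E^s(x)$. On this line $Q(w)\leq-c|w|^2$ and $|w(t)|\leq Ce^{-2\gamma t}|w|$ for $t\geq0$. Likewise a complete backward orbit defines a line $E^u(x)$, contracted in the past, on which $Q(w)\geq c|w|^2$.
\item For $0\neq e\in E^s(x)$ and $0\leq\tau\leq t$ we have $\|D\phi_{t-\tau}(\phi_\tau x)\|\leq C|e(\tau)|/|e(t)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\mathcal A$ is bounded, \eqref{eq:monotone} gives $Q(w(1))\geq Q(w)+c|w|^2$. If $Q(w)\geq0$, it follows that $|w(t)|^2\geq2Q(w(t))\geq c\,e^{4\gamma t}|w|^2$ for $t\geq1$. Times $t\le1$ are trivial and negative times are symmetric. This proves (1).

The closed cones $\{w:Q(w(t))\leq0\}$ decrease with $t$, so their intersection contains a line. By (1), vectors in the intersection decay at the stated rate, and all other vectors are unbounded. Two decaying vectors are proportional because $d\lambda$ is invariant. For such a vector $Q(w)\leq Q(w(1))-c|w|^2\leq-c|w|^2$. This proves (2).

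For (3), take a unit vector $w$ at $\phi_\tau x$ with $Q(w)\geq0$. Its forward images stay at a definite angle from $E^s$. By the invariance of $d\lambda$ we get $|w(t-\tau)|\,|e(t)|\leq C|e(\tau)|$. The vectors $w$, $X$ and $e(\tau)/|e(\tau)|$ form a uniformly independent basis, and the last two have bounded forward images. Since $|e(\tau)|/|e(t)|\geq c$, the bound follows.
\end{proof}

Let $\Sigma^+$ and $\Sigma^-$ be the sets of points of $N$ whose orbits reach $\Sigma$ in finite positive and negative time respectively. All other orbits are complete.

\begin{lemma}\label{lem:singular}
The sets $\Sigma^\pm$ are countable unions of smooth surfaces tangent to $X$. On the intersection of their tangent planes with $\ker\lambda$, the form $Q$ is negative definite for $\Sigma^+$ and positive definite for $\Sigma^-$.
\end{lemma}

\begin{proof}
Near $\Sigma$ the flow is the flat one. The vectors pointing to a cone point form the surface $z=-\delta e^{i\theta}$, and $\Sigma^+$ is the union of the backward images of these surfaces. The tangent vector $w$ obtained by varying $\theta$ has $\lambda(w)=0$, $m(w)=-\delta$ and $\nu(w)=1+O(\delta)$. So $Q(w)<0$ for small $\delta$, and this persists in the past by \eqref{eq:monotone}. The case of $\Sigma^-$ is symmetric.
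\end{proof}

\section{Solution of the horizontal equation}

The flat pair $(\lambda_0,0)$ satisfies all the conditions on a hyperbolic pair except the last one. We now solve equation \eqref{eq:horizontal} near this pair, with $d_h\sigma-\sigma\wedge\sigma'$ positive at second order.

\begin{proposition}\label{prop:pair}
There exist real, compactly supported, horizontal forms $\lambda_1$, $\lambda_2$ such that
$$
\lambda=\lambda_0+\eps\lambda_1+\eps^2\lambda_2
$$
belongs to a hyperbolic pair for every small $\eps\neq0$. Given a reflection, $\lambda_1$ and $\lambda_2$ can be chosen even. If $k$ is even, they can be chosen with odd weights only.
\end{proposition}

\begin{proof}
Let $v$ be given by Lemma~\ref{lem:v}, and set
$$
\kappa=-\frac1{\area(S)}\int_Sv\wedge v'>0\,.
$$
We look for $\sigma=\eps v+\eps^2\sigma_2+O(\eps^3)$, and we solve the system
\begin{align}
d_h\lambda_1&=v\wedge m_0\,,\label{eq:order1}\\
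d_h\sigma_2&=v\wedge v'+\kappa\,dA\,,\label{eq:curvature}\\
d_h\lambda_2&=v\wedge\lambda_1'+\sigma_2\wedge m_0\,.\label{eq:order2}
\end{align}
Equation \eqref{eq:order1} has a compactly supported solution by Lemmas~\ref{lem:exact} and~\ref{lem:v}.

Near a cone point, let $z$ be a Euclidean coordinate on a sector which vanishes at the vertex. The function $\re(e^{-i\theta}z)$ does not depend on this choice. We set $u=\chi\cdot\re(e^{-i\theta}z)$. This is an even function of finite type with bounded derivatives. Near $\Sigma$ we have $d_hu=\lambda_0$, and hence $d_h(u\,m_0)=dA$. Therefore the form
$$
v\wedge v'+\kappa\,dA-\kappa\,d_h(u\,m_0)
$$
is compactly supported. It is annihilated by $\Pi$, by \eqref{eq:Stokes} and the choice of $\kappa$. By Lemma~\ref{lem:exact} it equals $d_h\beta$ with $\beta$ compactly supported. Thus
$$
\tilde\sigma_2=\kappa\,u\,m_0+\beta
$$
solves \eqref{eq:curvature}, and $\tilde\sigma_2\wedge m_0$ is compactly supported.

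Next we remove the obstruction to \eqref{eq:order2}. The form $\ell=\lambda_0-d_hu$ is $d_h$-closed and compactly supported. Since $\ell\wedge m_0=dA-d_h(u\,m_0)$, we have $\Pi(\ell\wedge m_0)=1$. Set
$$
a=-\Pi\big(v\wedge\lambda_1'+\tilde\sigma_2\wedge m_0\big)\,,\qquad\sigma_2=\tilde\sigma_2+a\,\ell\,.
$$
The function $a$ has finite type and is constant along leaves, so $\sigma_2$ still solves \eqref{eq:curvature}. The right hand side of \eqref{eq:order2} is now compactly supported and annihilated by $\Pi$. Lemma~\ref{lem:exact} provides $\lambda_2$.

By \eqref{eq:order1} and \eqref{eq:order2},
$$
d_h\lambda-(\eps v+\eps^2\sigma_2)\wedge\lambda'
=-\eps^3\big(v\wedge\lambda_2'+\sigma_2\wedge\lambda_1'+\eps\,\sigma_2\wedge\lambda_2'\big)\,.
$$
For small $\eps$ we can write the right hand side as $\eps^3e_\eps\,\lambda\wedge\lambda'$. The functions $e_\eps$ are supported in a fixed compact set and bounded in every $C^r$ norm. Then
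$$
\sigma=\eps v+\eps^2\sigma_2+\eps^3e_\eps\lambda
$$
satisfies \eqref{eq:horizontal} exactly. The forms $\lambda\wedge\lambda'$ and $\lambda'\wedge\lambda''$ are equal to $(1+O(\eps))\,dA$. Since $d_hv=0$, equation \eqref{eq:curvature} gives, uniformly on $N$,
$$
d_h\sigma-\sigma\wedge\sigma'=\eps^2(d_h\sigma_2-v\wedge v')+O(\eps^3)=\big(\kappa\eps^2+O(\eps^3)\big)\,dA\,.
$$
So the pair is hyperbolic for small $\eps\neq0$.

If $v$ is odd, Lemma~\ref{lem:exact} lets us take $\lambda_1$ even and $\beta$ odd. Then $a$ and $\sigma_2$ are odd, and we can take $\lambda_2$ even. If $k$ is even, then $\lambda_1$, $u$, $\ell$ and $a$ have odd weights, $\sigma_2$ has even weights, and $\lambda_2$ has odd weights.
\end{proof}

\begin{remark}\label{rem:Hopf}
No Riemannian metric in $\mathcal H(S)$ comes from a hyperbolic pair. For such a metric, with curvature $K$, the line $\ker\lambda\cap\ker\nu$ would consist of the Jacobi fields with $\dot J=UJ$, for a bounded function $U$. The inequality $a_{21}>0$ would read $XU+U^2+K<0$. Integrating as in \cite{Ho}, we would get $\int K<0$, whereas $\int K=0$ by the Gauss--Bonnet formula.
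\end{remark}

\section{Ergodicity}

The goal of this section is the following result.

\begin{theorem}\label{thm:K}
Let $(\lambda,\sigma)$ be a hyperbolic pair. The time-one map of the Reeb flow of $\lambda$, on $N$ or on any connected finite cover of $N$, is a Kolmogorov automorphism.
\end{theorem}

We write the proof for $N$. It applies without change to a connected finite cover, with all objects pulled back. The Liouville measure is comparable to the flat volume. For $0<r\leq1$ define the closed sets
\begin{align*}
P^s_r&=\{x\notin\Sigma^+:\ \delta(\phi_tx)\geq re^{-\gamma t}\ \text{ for all }t\geq0\}\,,\\
P^u_r&=\{x\notin\Sigma^-:\ \delta(\phi_{-t}x)\geq re^{-\gamma t}\ \text{ for all }t\geq0\}\,,
\end{align*}
and let $P_r=P^s_r\cap P^u_r$. Since $X$ is bounded, $\phi_t(P^s_r)\subset P^s_{r/2}$ for $|t|\leq cr$, and likewise for $P^u_r$.

\begin{lemma}\label{lem:measure}
We have $\vol(N\setminus P_r)\leq Cr$.
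\end{lemma}

\begin{proof}
The sets $\Sigma^\pm$ are null. Let $\rho\le1$. A complete orbit which enters $\{\delta<\rho\}$ during $[n,n+1]$ spends time at least $c\rho$ in $\{\delta<2\rho\}$ during $[n,n+2]$. The latter set has volume at most $C\rho^2$. By invariance of the measure, the initial points of such orbits form a set of volume at most $C\rho$. We take $\rho=re^{-\gamma n}$, sum over $n\geq0$, and argue in the same way in the past.
\end{proof}

\begin{lemma}\label{lem:stable}
The following statements, and their analogues for $P^u_r$, hold.
\begin{enumerate}
\item Every $x\in P^s_r$ is the midpoint of a $C^1$ arc $W^s(x)\subset P^s_{r/2}$ of length $cr$, tangent to $E^s$, whose points $y$ satisfy $d(\phi_tx,\phi_ty)\leq\frac r2e^{-\gamma t}$ for $t\geq0$.
\item If $x,y\in P^s_r$ and $d(x,y)<\eta r$, the angle between $E^s(x)$ and $E^s(y)$ is at most $C\,d(x,y)/r$.
\end{enumerate}
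\end{lemma}

\begin{proof}
(1) We use the Hadamard--Perron theorem \cite[Theorem 6.2.8]{KH}. It applies to a sequence of diffeomorphisms of $\R^3$ fixing $0$ and uniformly $C^1$-close to their linear parts. If the linear parts contract a line by a factor at most $\mu_1<1$, and have conorm at least $\mu_2>\mu_1$ on a complementary invariant plane, the theorem gives an invariant sequence of $C^1$ graphs over the lines. These graphs are contracted at a rate close to $\mu_1$.

Along the orbit of $x$ we take the lines $E^s$ and the planes spanned by $X$ and $w(t)$, for some $w\neq0$ with $Q(w)\geq0$. By Lemma~\ref{lem:cones} this splitting is uniformly transverse, and the map $\phi_T$ has $\mu_1=Ce^{-2\gamma T}$ and $\mu_2=c$. We fix $T$ large. For a small $c'$, the map $\phi_T$ is defined on the ball of radius $c're^{-\gamma nT}$ around $\phi_{nT}x$, and its second derivatives there are uniformly bounded. After a cut-off it extends to a diffeomorphism of $\R^3$ within $O(c')$ of its linear part in the $C^1$ norm.

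The resulting graphs are contracted faster than $e^{-\gamma T}$ at each step. Hence an arc of length $cr$ around $x$ stays in the region where the maps were not modified, and it satisfies the stated estimate. Its tangent vectors decay, so they lie in $\ker\lambda$ and then in $E^s$.

(2) Let $T\leq\infty$ be the first time at which $d(\phi_tx,\phi_ty)=\eta re^{-\gamma t}$. For $t\leq T$ the difference $\Delta(t)=\phi_ty-\phi_tx$ is defined in a Euclidean ball, and
$$
\dot\Delta=DX(\phi_tx)\,\Delta+O(|\Delta|^2)\,.
$$
Let $e\in E^s(x)$ and $\tilde e\in E^s(y)$ be unit vectors. Variation of constants and Lemma~\ref{lem:cones}(3) give
$$
|\Delta(t)|\,|e(t)|\leq C|\Delta(0)|+C\int_0^t|\Delta(\tau)|\cdot|\Delta(\tau)|\,|e(\tau)|\,d\tau\,.
$$
Since $\int_0^T|\Delta|\leq\eta/\gamma$, Gronwall's lemma yields $|\Delta(t)|\,|e(t)|\leq C\,d(x,y)$ for $t\leq T$.

Let $D(t)$ be the determinant of the components of $e(t)$ and $\tilde e(t)$ in the coframe $(m,\nu)$. The matrix $\mathcal A$ is Lipschitz and has trace zero. Hence
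$$
|\dot D(t)|\leq C|\Delta(t)|\,|e(t)|\,|\tilde e(t)|\leq C\,d(x,y)\,e^{-2\gamma t}\,.
$$
If $T=\infty$, then $D(t)\to0$. If $T<\infty$, then
$$
|D(T)|\leq|e(T)|\,|\tilde e(T)|\leq\frac{C\,d(x,y)}{\eta re^{-\gamma T}}\,e^{-2\gamma T}\leq\frac{C\,d(x,y)}r\,.
$$
In both cases $|D(0)|\leq C\,d(x,y)/r$.
\end{proof}

\begin{lemma}\label{lem:product}
There is $c_1>0$ with the following property. Let $B$ be a closed ball of radius $c_1r$ which meets $P_r$. Then there is a flat disc $\mathcal D$ transverse to $X$, with a projection $\pi$ onto $\mathcal D$ along short orbit segments, and a rectangle $\mathcal R\subset\mathcal D$ with bi-Lipschitz coordinates $(a,b)$, such that $\pi(B)\subset\mathcal R$. For every $x\in B\cap P_r$, the two coordinate segments of $\mathcal R$ through $\pi(x)$ are the projections of arcs of $W^s(x)$ and $W^u(x)$.
\end{lemma}

\begin{proof}
Choose $x_0\in B\cap P_r$. Let $\mathcal D$ be the disc of radius $c_2r$ centered at $x_0$ and orthogonal to $X(x_0)$, where $c_2$ is much smaller than the constants above. The planes $\R X\oplus E^s$ cut out a line field on $\mathcal D\cap P^s_{r/4}$, and the planes $\R X\oplus E^u$ cut out a line field on $\mathcal D\cap P^u_{r/4}$. At $x_0$ the two lines make a definite angle, and we take them as coordinate axes.

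By Lemma~\ref{lem:stable}(2), the slopes of the two fields with respect to the corresponding axes are $(C/r)$-Lipschitz functions vanishing at $x_0$. We extend them to $\mathcal D$ with the same Lipschitz constant. For a point near $x_0$, let $a$ and $b$ be the positions at which the two integral curves through it meet the opposite axes. By Gronwall's lemma, $(a,b)$ differs from the linear coordinates by a map with Lipschitz constant $O(c_2)$. So it is a bi-Lipschitz chart on a rectangle $\mathcal R$ of size comparable to $c_2r$. This rectangle contains $\pi(B)$ if $c_1$ is much smaller than $c_2$.

For $x\in B\cap P_r$ the projection of $W^s(x)$ crosses $\mathcal R$, and its part in $\mathcal D$ lies in $P^s_{r/4}$. The flow preserves $\R X\oplus E^s$, so this projection is an integral curve of the first field. By uniqueness it contains the coordinate segment. The same applies to $W^u(x)$.
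\end{proof}

Call two points \emph{asymptotic} if the distance between their orbits decays exponentially as $t\to+\infty$, or as $t\to-\infty$. Call a measurable set $A$ \emph{saturated} if there is a set $Z$ of full measure such that $1_A(x)=1_A(y)$ for all asymptotic $x,y\in Z$.

\begin{proposition}\label{prop:saturated}
Every saturated set has zero or full measure.
\end{proposition}

\begin{proof}
\emph{Step 1. The set $A$ is invariant modulo null sets, and $1_A$ is almost everywhere constant on $B\cap P_r$, for every ball $B$ as in Lemma~\ref{lem:product}.}

Let $Z_1$ be the set of points $x$ with complete orbit such that $\phi_tx\in Z$ for almost every $t$. It is invariant and has full measure, so it has full area in every transversal. For $x\in Z_1$ define $\Phi_x\in L^\infty(\R)$ by $\Phi_x(t)=1_A(\phi_tx)$. If $x,y\in Z_1$ are asymptotic, then $\Phi_x=\Phi_y$.

We may assume that $B\cap P_r$ has positive measure. Let $I$ and $J$ be the compact sets of values taken by $a$ and $b$ on $\pi(B\cap P_r)$. Consider a coordinate rectangle $\mathcal R_1$ with its four corners in $(I\times J)\cap Z_1$. Each side is the projection of a stable or unstable arc. The short flow translates of these arcs are tangent to $\ker\lambda$ and consist of mutually asymptotic points. Start at a corner $x$ and follow the four sides along such translates. We come back to a point $\phi_\tau x$. By Stokes' theorem and the identity $\imath_Xd\lambda=0$,
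$$
|\tau|=\Big|\int_{\mathcal R_1}d\lambda\Big|>0\,.
$$
Hence $\Phi_x$ is $\tau$-periodic. By Fubini's theorem and the density theorem, almost every $x\in I\times J$ is a corner of arbitrarily small such rectangles. For these $x$ the function $\Phi_x$ has arbitrarily small periods, so it is constant.

The constant is the same for two such points on a common coordinate segment. By Fubini's theorem it is almost everywhere the same on $I\times J$. Therefore $1_A$ is almost everywhere constant on $B\cap P_r$. Countably many sets $B\cap P_r$ cover almost all of $N$, so $\Phi_x$ is constant for almost every $x$. This means that $A$ is invariant.

\smallskip
\emph{Step 2. The set $A$ has finite perimeter in $N$.}

Let $h=c_1r$. On $\{\delta>r\}$ let $f_h$ be the convolution of $1_A$ with a smooth radial kernel supported in the Euclidean ball of radius $h$. By Step 1, on each ball $B(x,h)$ the function $1_A$ agrees almost everywhere with a constant outside $B(x,h)\setminus P_r$. This is trivially true if the ball does not meet $P_r$. Therefore
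$$
|\nabla f_h(x)|\leq Ch^{-4}\vol\big(B(x,h)\setminus P_r\big)\,.
$$
Integrating and using Lemma~\ref{lem:measure}, we get
$$
\int_{\{\delta>r\}}|\nabla f_h|\leq Ch^{-1}\vol(N\setminus P_r)\leq C\,.
$$
We let $r\to0$. By lower semicontinuity, the distributional gradient of $1_A$ is a finite measure on $N$.

\smallskip
\emph{Step 3. The perimeter is zero.}

Let $E$ be the set of points at which $A$ has neither density $0$ nor density $1$. We denote two-dimensional Hausdorff measure by $\area$. By the theorems of De Giorgi and Federer \cite[Theorems 3.59 and 3.61]{AFP}, the set $E$ is countably rectifiable, and the gradient of $1_A$ is the unit normal to $E$ times the area measure on $E$. In particular $\area(E)<\infty$.

Since $A$ is invariant, $E$ is invariant under the flow wherever it is defined, and $X1_A=0$ in the sense of distributions. Hence at almost every $x\in E$ the approximate tangent plane is spanned by $X$ and a unit vector $w_x\in\ker\lambda$. Set
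$$
E^+=\{x\in E\setminus\Sigma^+:Q(w_x)\geq0\}\,,\qquad E^-=\{x\in E\setminus\Sigma^-:Q(w_x)\leq0\}\,.
$$
The flow preserves $X$, and $X$ is uniformly transverse to $\ker\lambda$. By the area formula and Lemma~\ref{lem:cones}(1), for every $t\geq0$,
$$
\area(E)\geq\area(\phi_{\pm t}E^\pm)\geq c\,e^{2\gamma t}\area(E^\pm)\,.
$$
So $E^+$ and $E^-$ have zero area.

Almost every remaining point of $E$ either lies in $\Sigma^+$ and has $Q(w_x)\geq0$, or lies in $\Sigma^-$ and has $Q(w_x)\leq0$. Two rectifiable sets have the same approximate tangent plane at almost every point of their intersection. By Lemma~\ref{lem:singular}, the remaining points also form a set of zero area. Thus the gradient of $1_A$ vanishes. Since $N$ is connected, $1_A$ is almost everywhere constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
We use two facts from the theory of Pinsker, Rokhlin and Sinai \cite[Chapter 18]{Gl}. The past and future tail $\sigma$-algebras of a finite partition coincide modulo null sets. An automorphism is Kolmogorov if these tails are trivial for an increasing sequence of finite partitions which generates the $\sigma$-algebra.

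Let $\mathcal P$ be a finite partition of $N$ such that the $\rho$-neighborhood of its boundary has volume $O(\rho)$. There is an increasing generating sequence of such partitions. By the Borel--Cantelli lemma, almost every $x$ satisfies $d(\phi_nx,\partial\mathcal P)\geq n^{-2}$ for all large $|n|$. If two such points are asymptotic in the future, their itineraries agree from some time on. So a set in the future tail of $\mathcal P$ contains both points or neither. The same holds in the past. Since the two tails coincide, their elements are saturated. By Proposition~\ref{prop:saturated} the tails are trivial.
\end{proof}

\section{Conclusion and open questions}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H_\eps$ be the Hamiltonian whose level $1/2$ is parametrized by the form $\lambda$ of Proposition~\ref{prop:pair}. It depends smoothly on $\eps$, and it equals $H_0$ away from the supports of $\lambda_1$ and $\lambda_2$. If $\lambda$ is even, $H_\eps$ is invariant under the reflection. For a translation surface we take $k=2$. Then $\lambda$ changes sign under $\theta\mapsto\theta+\pi$, so $H_\eps$ is reversible.

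If $H\in\mathcal H(S)$ is $C^2$-close to $H_\eps$, its level is parametrized by the form $(2H(\lambda))^{-1/2}\lambda$, which is $C^2$-close to $\lambda$. By Lemma~\ref{lem:open}, each $H_\eps$ with $\eps\neq0$ has a $C^2$-open neighborhood consisting of Hamiltonians which come from hyperbolic pairs. Let $\mathcal U$ be the union of these neighborhoods. Then (1) is Lemma~\ref{lem:cones}(2), and (2) is Theorem~\ref{thm:K}.

For (3), let $\Gamma$ be an invariant surface in a connected finite cover $\hat N$. By duality, $\Gamma$ defines a non-zero class in $H^1(\hat N,\hat N\setminus\Gamma;\Z/2)$. After passing to a connected cover of degree at most two, we can assume that the image of this class in $H^1(\hat N;\Z/2)$ is zero. The exact sequence of the pair then shows that $\hat N\setminus\Gamma$ is disconnected. Its components are invariant open sets, which contradicts (2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:billiard}]
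The integrable polygons are exactly those with all angles of the form $\pi/n$. The double $S$ of any other polygon satisfies the hypothesis of Theorem~\ref{thm:main}. We take the Hamiltonians in $\mathcal U$ which are invariant under the reflection. Their billiard flows are quotients of the flows over $S$, so they are uniformly hyperbolic and Kolmogorov. Thus (1) implies (3), which implies (2).

If $P$ is integrable, a small perturbation unfolds to a small smooth perturbation of a flat torus. Two nearby KAM tori bound an invariant set of small positive measure, and its projection is invariant for the billiard. Thus (2) implies (1).

If $P$ is rational, the energy level of its unfolding is a connected finite cover of $N$. The last assertion therefore follows from Theorem~\ref{thm:main}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integrable}]
Let $v$ be given by Lemma~\ref{lem:v}, and let $H^*_\eps$ correspond to the form $\lambda=\lambda_0+\eps v'$. In the case of a polygon we take $v$ odd, so that $\lambda$ is even. We have $d_h\lambda=0$, hence $d\lambda=d\theta\wedge\lambda'$, and the Reeb flow preserves the leaves.

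Over $M$ the leaves are the graphs $M\times\{\theta\}$ in $M\times\T$. The restrictions $\lambda_\theta$ and $\lambda'_\theta$ to a leaf are closed. They are independent outside $\Sigma$, and $\lambda_\theta+i\lambda'_\theta=e^{-i\theta}\omega$ near $\Sigma$. So they define a translation structure, and the Reeb flow is its horizontal flow. By construction,
$$
[\lambda'_\theta]=\im\big(e^{-i\theta}[\omega]\big)-\eps k^2\re\big(e^{ik\theta}[f\omega]\big)\in H^1(M,\R)\,,
$$
where $f\omega$ is holomorphic and not proportional to $\omega$. Since $k\geq2$, for $\eps\neq0$ these classes span a space of dimension four.

Suppose that $M_1$ is a translation surface and that $\Psi:M_1\times\T\to M\times\T$ is a homeomorphism which matches the singular fibers and the oriented orbits. By \cite{KMS}, for almost every $\theta_1$ the flow on $M_1\times\{\theta_1\}$ is minimal and uniquely ergodic. Such a surface is the closure of an orbit, so $\Psi$ maps it into, and hence onto, some $M\times\{\theta\}$. The values of $\theta$ obtained in this way are dense.

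The asymptotic cycles \cite{Sc} of these surfaces of $M_1\times\T$ lie in a fixed plane $V\subset H_1(M_1\times\T,\R)$, dual to the real and imaginary parts of the Abelian differential. An orbit equivalence preserves asymptotic cycles up to scale. So the asymptotic cycle of almost every orbit on $M\times\{\theta\}$ lies in $\Psi_*V$. The average of these cycles is a non-zero multiple of the Poincar\'e dual of $[\lambda'_\theta]$. By continuity, all the classes $[\lambda'_\theta]$ lie in a space of dimension at most two. This is a contradiction.
\end{proof}

Our open set $\mathcal U$ accumulates on $H_0$ along special curves, and by Remark~\ref{rem:Hopf} it contains no Riemannian metric. The following problems are therefore not settled here.

\begin{question}
For a translation surface of higher genus, are the Hamiltonians without invariant graphs dense in a $C^\infty$ neighborhood of $H_0$?
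\end{question}

\begin{question}
Does every non-integrable rational polygon carry Riemannian metrics, arbitrarily close to the flat one and flat near the corners, for which the billiard flow is ergodic?
\end{question}

\end{document}
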